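\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{ThmA}{Theorem \ref{thm:braid}}
\newtheorem*{ThmB}{Theorem \ref{thm:surface}}
\theoremstyle{definition}
\newtheorem{Ex}[Lem]{Example}

\title{Faithful quantum representations of four-holed spheres}
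\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $R$-matrix of the $N$\textsuperscript{th} Kashaev invariant represents the three-strand braid group faithfully for every $N \geq 3$. We deduce that the non-semisimple mapping class group representations defined by small quantum groups are injective on every essential four-holed sphere in a closed surface of genus at least three.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Reshetikhin--Turaev topological quantum field theory \cite{RT} assigns to each surface a finite-dimensional projective representation of its mapping class group. Dehn twists act with finite order in these representations \cite{Vafa}, so their kernels are large. For instance, every essential four-holed sphere supports pseudo-Anosov maps which act trivially. Positive results are therefore asymptotic. The kernels of the $SU(2)$ representations have central intersection \cite{Andersen,FWW}, and a given pseudo-Anosov map of the four-punctured sphere has infinite order once the level is large enough \cite{AMU}.

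This obstruction disappears without semisimplicity. Lyubashenko attached mapping class group representations to any factorizable ribbon Hopf algebra, such as a small quantum group \cite{Lyu95}. Blanchet, Costantino, Geer and Patureau-Mirand obtained related representations from the unrolled quantum group of $\mathfrak{sl}(2)$ \cite{BCGP}. In both settings Dehn twists can act with infinite order \cite{BCGP,DGGPR}. This leads to the \emph{faithfulness problem}, raised in \cite{BCGP,DGGPR}: can such a representation be faithful at one fixed root of unity?

We know of positive answers for two surfaces. The first is the torus, whose state space contains the standard representation of $\operatorname{SL}_2(\Z)$ as a tensor factor of a summand; see \cite{Kerler} and, for the unrolled theory, \cite{BCGP}. The second is the four-punctured sphere, treated by Martel in the unrolled theory \cite{Martel}, where the colors of the punctures depend on continuous parameters. Such parameters also underlie the known faithfulness theorems for the Burau representation of $B_4$ \cite{BBB} and for the Lawrence--Krammer--Bigelow representations \cite{Bigelow,Krammer}, which arise from generic Verma modules \cite{JK}. The theory defined by a small quantum group has no continuous parameters.

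We solve the faithfulness problem for four-holed spheres in this parameter-free setting. The basic case is the $N$-dimensional module $V$ of quantum $\mathfrak{sl}(2)$ when $q^2$ has order $N$. Its $R$-matrix is the one which defines Kashaev's link invariant \cite{Kashaev,MM}.

\begin{ThmA}
Let $q^2$ be a root of unity of order $N \geq 3$. Then the homomorphism $B_3 \rightarrow \PGL(V^{\otimes 3})$ is injective. If $q^2 = e^{2\pi i/N}$, then every pseudo-Anosov braid in $B_3$ acts with spectral radius greater than one.
\end{ThmA}

Now let $\g$ be a complex simple Lie algebra and $q$ a root of unity of odd order $N \geq 3$, coprime to the determinant of the symmetrized Cartan matrix. Write $\rho_g$ for Lyubashenko's projective representation of the mapping class group of the closed surface $\Sigma_g$ associated with $u_q(\g)$.

\begin{ThmB}
Let $g \geq 3$ and let $S \subset \Sigma_g$ be an essential four-holed sphere. Then $\rho_g$ is injective on the group of mapping classes supported on $S$.
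\end{ThmB}

The argument has four steps.
\begin{itemize}
\item Proposition \ref{prop:subquotient}: The representation $V^{\otimes 3}$ has a simple subquotient of dimension two if $N$ is even and of dimension three if $N$ is odd. We identify it from its eigenvalues and central character.
\item Theorem \ref{thm:radius}: Pseudo-Anosov braids act on the three-dimensional subquotient as loxodromic isometries of the complex hyperbolic plane.
\item Lemma \ref{lem:center}: The full twist has a non-trivial Jordan block on $V^{\otimes 3}$.
\item Proposition \ref{prop:pA}: The resulting eigenvalues survive in the state space of a closed surface, because the Steinberg module is both simple and projective.
\end{itemize}
The three-dimensional representations of the second step are not new. They belong to a family of representations of the modular group in $\operatorname{PU}(2,1)$ whose discreteness and faithfulness were established by Falbel and Koseleff \cite{FK} and by Gusevskii and Parker \cite{GP}; the full moduli space was determined by Falbel and Parker \cite{FP}. We include a short proof of the statement we need, which is a Ford domain argument carried out on the Farey graph. Our contribution is to locate these representations inside the quantum representations at every odd order, and to draw the consequences above.

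We do not decide whether $\rho_g$ is faithful on the whole mapping class group. Corollary \ref{cor:kernel} records what our results say about a general element of its kernel.

\section{Reminders on braids and quantum representations}

\subsection{The modular group}
\label{sec:modular}

Let $B_3 = \langle \sigma_1, \sigma_2 \mid \sigma_1\sigma_2\sigma_1 = \sigma_2\sigma_1\sigma_2 \rangle$. Its center is generated by the full twist $z = (\sigma_2\sigma_1)^3$ and is the kernel of the surjection
\[
\pi : B_3 \rightarrow \PSL_2(\Z),
\qquad
\sigma_1 \mapsto \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix},
\qquad
\sigma_2 \mapsto \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix}.
\]
The same matrices define the \emph{standard representation} $\C^2$ of $B_3$, on which $z$ acts by $-1$. A braid $\beta$ is pseudo-Anosov if and only if $\pi(\beta)$ is hyperbolic. The elements $\pi(\sigma_1^2)$ and $\pi(\sigma_2^2)$ freely generate the normal subgroup $\Gamma(2) \subset \PSL_2(\Z)$.

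Let $S$ be a four-holed sphere. The boundary twists are central in $\Mod(S)$, and the quotient by them is $\Gamma(2)$. The two generators above correspond to the twists about curves enclosing the first and second holes and the second and third holes. The twist about any non-peripheral essential curve maps to a parabolic element, and distinct curves give distinct fixed points. A class in $\Mod(S)$ is pseudo-Anosov exactly when its image is hyperbolic. For these facts, see \cite{FM}.

\begin{Lem}
\label{lem:normal}
A non-trivial subgroup of $\PSL_2(\Z)$ which is normalized by $\Gamma(2)$ contains a hyperbolic element.
\end{Lem}

\begin{proof}
An elliptic element has finite centralizer, so it has a non-trivial commutator with some element of $\Gamma(2)$. This commutator lies in $\Gamma(2)$ and so has infinite order. We may therefore assume that the subgroup contains a parabolic element $a$. It then contains a conjugate $b$ of $a$ with a different fixed point. Lift $a$ and $b$ to unipotent matrices. The trace of $a^k b$ is $2 + ck$ with $c \neq 0$, so $a^k b$ is hyperbolic for large $k$.
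\end{proof}

The \emph{Farey graph} is the $1$-skeleton of the Farey tessellation of the hyperbolic plane. Its vertex set is $\Q \cup \{\infty\}$, on which $\PSL_2(\Z)$ acts transitively. The neighbors of $\infty$ are the integers, and two integers are adjacent if and only if they are consecutive. By a \emph{geodesic} we mean a shortest edge path in this graph.

\begin{Lem}
\label{lem:strip}
Let $\gamma \in \PSL_2(\Z)$ be hyperbolic. There is a set of vertices $\mathcal{S}$ of infinite diameter which is a finite union of $\langle \gamma \rangle$-orbits and has the following property: any two elements of $\mathcal{S}$ are joined by only finitely many geodesics, and all of these lie in $\mathcal{S}$.
\end{Lem}

\begin{proof}
The Farey triangles which meet the axis of $\gamma$ form a convex ideal polygon $P$. Let $\mathcal{S}$ be its set of vertices. Since $\langle \gamma \rangle$ acts cocompactly on the axis, it has finitely many orbits of triangles in $P$. Since it acts freely on $\Q \cup \{\infty\}$, each vertex lies in finitely many triangles of $P$. By convexity, an edge with both ends in $\mathcal{S}$ lies in $P$. Hence the subgraph spanned by $\mathcal{S}$ is infinite, connected and locally finite.

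Farey edges do not cross. A path which leaves $\mathcal{S}$ must therefore leave and return through endpoints of a single side of $P$, and can be shortened. Thus geodesics with ends in $\mathcal{S}$ stay in this subgraph, and the lemma follows.
\end{proof}

\begin{Def}
An automorphism of a finite-dimensional complex vector space is \emph{non-cyclotomic} if it has two eigenvalues whose ratio is not a root of unity.
\end{Def}

This property is unchanged by rescaling and by Galois conjugation. It passes from an invariant subquotient to the whole space. A non-cyclotomic operator is not a scalar.

\subsection{Small quantum groups}
\label{sec:small}

Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$, Weyl vector $\varrho$ and symmetrized Cartan matrix $(d_i a_{ij})$. Let $q$ have odd order $N \geq 3$ coprime to $\det(d_i a_{ij})$. The small quantum group $u_q(\g)$ is a factorizable ribbon Hopf algebra \cite{Lyu95}. Denote by $\cat$ its category of finite-dimensional modules, with unit $\unit$ and twist $\theta$. The twist acts on each simple module by a root of unity.

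The \emph{Steinberg module} $V$ is the baby Verma module of highest weight $(N-1)\varrho$. It is simple, self-dual, projective and injective; see \cite{APW,DGP}.

\begin{Lem}
\label{lem:square}
We have $\Hom_{\cat}(P, V \otimes V) \neq 0$ for every non-zero projective $P \in \cat$. In particular, $V$ is a direct summand of $V \otimes V$.
\end{Lem}

\begin{proof}
By the tensor identity, $V \otimes V$ is filtered by baby Verma modules of highest weights $(N-1)\varrho + \mu$, where $\mu$ runs over the weights of $V$. These weights include $(N-1)\varrho - \sum_i k_i \alpha_i$ for all $0 \leq k_i < N$. By the coprimality assumption, they give every character of the group generated by the Cartan generators $K_i$. Each simple module is a quotient of a baby Verma module, and hence is a composition factor of $V \otimes V$.
\end{proof}

\subsection{Lyubashenko's representations}
\label{sec:lyu}

Let $L = \int^{X \in \cat} X^{\vee} \otimes X$ be the canonical coend. Lyubashenko's representation is a homomorphism
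\[
\rho_g : \Mod(\Sigma_g) \rightarrow \PGL\big(\Hom_{\cat}(L^{\otimes g}, \unit)\big).
\]
We use only its compatibility with gluing \cite{Lyu95,Lyu96,KL}, which we now state.

The mapping class group of a sphere with $n$ holes acts on $\Hom_{\cat}(X_1 \otimes \cdots \otimes X_n, \unit)$ through the braiding and twist of $\cat$, naturally in the objects $X_i$. The Dehn twist about a curve enclosing consecutive holes acts through the twist of the tensor product of their labels. A class supported on a subsphere acts in the same way, with each boundary circle labelled by the tensor product of the labels it encloses. Now cut $\Sigma_g$ along $g$ disjoint curves to obtain a sphere $\Sigma'$ with $2g$ holes. Up to a homeomorphism, these curves are the meridians of the handles. Then the restriction map
\begin{equation}
\label{eq:gluing}
\Hom_{\cat}(L^{\otimes g}, \unit) \rightarrow \Hom_{\cat}(X_1^{\vee} \otimes X_1 \otimes \cdots \otimes X_g^{\vee} \otimes X_g, \unit)
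\end{equation}
is projectively $\Mod(\Sigma')$-equivariant for all $X_1, \dots, X_g \in \cat$.

\section{Three-dimensional representations of $B_3$}

\subsection{The representations $T_{\lambda}$}

Set $\delta = \sigma_2\sigma_1$, so that $B_3 = \langle \sigma_1, \delta \mid (\sigma_1\delta)^2 = \delta^3 \rangle$ and $z = \delta^3$.

\begin{Def}
For $\lambda \in \C^{\times}$, let $T_{\lambda}$ be the vector space with basis $u, v_{-1}, v_0$ and operators
\begin{align*}
\sigma_1 u &= u, & \sigma_1 v_{-1} &= v_0, & \sigma_1 v_0 &= (1+\lambda)(u + v_0) - \lambda v_{-1}, \\
\delta u &= \lambda v_{-1}, & \delta v_{-1} &= v_0, & \delta v_0 &= \lambda u.
\end{align*}
\end{Def}

Put $v_k = \sigma_1^k v_0$ for $k \in \Z$. Then
\begin{equation}
\label{eq:recursion}
v_{k+1} + \lambda v_{k-1} = (1+\lambda)(u + v_k).
\end{equation}
The operator $\sigma_1\delta$ acts by $u \mapsto \lambda v_0$, $v_0 \mapsto \lambda u$ and $v_{-1} \mapsto v_1$. By \eqref{eq:recursion} it sends $v_1$ to $\lambda^2 v_{-1}$. Hence $(\sigma_1\delta)^2 = \lambda^2 = \delta^3$, and $T_{\lambda}$ is a representation of $B_3$. The characteristic polynomial of $\sigma_1$ is $(x-1)^2(x-\lambda)$.

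\begin{Lem}
\label{lem:recognition}
Let $M$ be a representation of $B_3$.
\begin{enumerate}
\item If $\sigma_1$ has characteristic polynomial $(x-1)^2$ and $z$ acts by $-1$, then $M \simeq \C^2$.
\item Suppose that $\lambda^4 \neq 1$. If $\sigma_1$ has characteristic polynomial $(x-1)^2(x-\lambda)$ and $z$ acts by $\lambda^2$, then $M \simeq T_{\lambda}$.
\end{enumerate}
\end{Lem}

\begin{proof}
A reducible representation of dimension at most three has a one-dimensional composition factor. On such a factor $z$ acts by the sixth power of an eigenvalue of $\sigma_1$. The hypotheses exclude this, so $M$ is simple, as are $\C^2$ and $T_{\lambda}$. By Tuba and Wenzl \cite{TW}, a simple complex representation of $B_3$ of dimension at most three is determined by the characteristic polynomial of $\sigma_1$.
\end{proof}

\subsection{The Hermitian form}

For the rest of this section, fix $N \geq 3$ and set $\vartheta = \pi/N$ and $\lambda = e^{i\vartheta}$. Let $\langle -,- \rangle$ be the Hermitian form on $T_{\lambda}$, linear in its first argument, for which the three basis vectors are null and
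\[
\langle v_{-1}, u \rangle = \langle v_0, u \rangle = 1,
\qquad
\langle v_0, v_{-1} \rangle = \lambda.
\]

\begin{Lem}
\label{lem:form}
The form $\langle -,- \rangle$ is $B_3$-invariant. It has one positive and two negative directions.
\end{Lem}

\begin{proof}
Invariance under $\delta$ is immediate. Equation \eqref{eq:recursion} gives
\[
\langle v_1, u \rangle = 1,
\qquad
\langle v_1, v_0 \rangle = \lambda,
\qquad
\langle v_1, v_{-1} \rangle = (1+\lambda)^2.
\]
Therefore $\langle v_1, v_1 \rangle = (1+\bar{\lambda})(1+\lambda) - \bar{\lambda}(1+\lambda)^2 = 0$, which proves invariance under $\sigma_1$. The Gram matrix has trace zero and determinant $2\cos\vartheta > 0$, which determines the signature.
\end{proof}

In particular, every $v_k$ is null and satisfies $\langle v_k, u \rangle = 1$.

\begin{Lem}
\label{lem:far}
If $k - j \geq 3$, then $|\langle v_k, v_j \rangle| > 4$.
\end{Lem}

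\begin{proof}
By invariance, it suffices to consider $g_n = \langle v_n, v_0 \rangle$ with $n \geq 3$. We have $g_0 = 0$, $g_1 = \lambda$ and $g_{n+1} + \lambda g_{n-1} = (1+\lambda)(1 + g_n)$. The solution of this recursion is
\[
g_n = \frac{(1 - \lambda^n)\cos\vartheta + i n \sin\vartheta}{1 - \cos\vartheta}.
\]
The recursion also gives $\lambda^{-1} g_3 = \lambda^2 + 4 + 4\cos\vartheta$, so that $|g_3| \geq 5$.

For $0 \leq n \leq N$, both $\re g_n$ and $\im g_n$ increase with $n$, starting from zero. For the real part this holds because $n\vartheta \leq \pi$. For the imaginary part it holds because $\sin\vartheta > \vartheta\cos\vartheta$. Hence $|g_n| \geq |g_3|$ for $3 \leq n \leq N$. For $n > N$ we have $n\sin\vartheta > N\sin(\pi/N) > 5/2$ and $1 - \cos\vartheta \leq 1/2$, so
\[
\im g_n \geq \frac{n\sin\vartheta - \cos\vartheta}{1 - \cos\vartheta} = 1 + \frac{n\sin\vartheta - 1}{1 - \cos\vartheta} > 4. \qedhere
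\]
\end{proof}

The first estimate in the next proof is the triangle inequality for the Cygan metric \cite{Cygan}.

\begin{Lem}
\label{lem:local}
Let $w \in T_{\lambda}$ satisfy $\langle w, w \rangle \geq 0$ and $\langle u, w \rangle = 1$. Put $Z_k = \langle v_k, w \rangle$. If $k - j \geq 2$ and $|Z_j|, |Z_k| \leq 1$, then $k = j+2$ and $|Z_{j+1}| < 1$.
\end{Lem}

\begin{proof}
The vector $w_0 = w - \frac{1}{2}\langle w, w \rangle u$ is null and satisfies $\langle u, w_0 \rangle = 1$. By Lemma \ref{lem:form}, the orthogonal complement of $u$ and $w_0$ is negative definite. Write $v_l = w_0 + y_l u + n_l$ with $n_l$ in this complement. Since $v_l$ is null,
\[
2\re y_l = -\langle n_l, n_l \rangle \geq 0.
\]
Moreover $Z_l = y_l + \frac{1}{2}\langle w, w \rangle$, so $\re Z_l \geq 0$ and $|y_l| \leq |Z_l|$. The Cauchy--Schwarz inequality gives
\[
|\langle v_k, v_j \rangle| = |y_k + \bar{y}_j + \langle n_k, n_j \rangle| \leq |y_k| + |y_j| + 2\sqrt{|y_k| |y_j|} \leq 4.
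\]
Thus $k = j+2$ by Lemma \ref{lem:far}. Equation \eqref{eq:recursion} now yields $|1 + Z_{j+1}| \leq 2/|1+\lambda| \leq 2/\sqrt{3}$. As $\re Z_{j+1} \geq 0$, we obtain $|Z_{j+1}|^2 \leq 1/3$.
\end{proof}

\subsection{Spectral radii}

Let $w \in T_{\lambda}$. Define the \emph{height} of a vertex $s = \pi(\beta)\infty$ of the Farey graph by
\[
h_w(s) = |\langle \beta u, w \rangle|.
\]
This is independent of the choice of $\beta \in B_3$. Indeed, the stabilizer of $\infty$ is generated by $\sigma_1$ and $z$, which multiply $u$ by scalars of modulus one. We have $h_{\beta w}(\pi(\beta)s) = h_w(s)$. Since $\pi(\sigma_1\delta)\infty = 0$ and $\sigma_1\delta u = \lambda v_0$, the height of an integer $k$ is $|\langle v_k, w \rangle|$.

\begin{Prop}
\label{prop:peak}
Let $w \neq 0$ satisfy $\langle w, w \rangle \geq 0$. Let $s_-, s, s_+$ be consecutive vertices of a geodesic with $h_w(s_{\pm}) \leq h_w(s)$. Then $s_-$ and $s_+$ have a common neighbor $s'$ with $h_w(s') < h_w(s)$.
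\end{Prop}

\begin{proof}
By equivariance we may take $s = \infty$. Then $s_-$ and $s_+$ are integers which differ by at least two. If $\langle u, w \rangle = 0$, then $w$ is a multiple of $u$ by Lemma \ref{lem:form}. In that case $h_w(s_{\pm}) > 0 = h_w(s)$, contrary to assumption. We can therefore rescale $w$ so that $\langle u, w \rangle = 1$ and apply Lemma \ref{lem:local}.
\end{proof}

\begin{Thm}[{\emph{Cf.} \cite{FK,GP,FP}}]
\label{thm:radius}
Every pseudo-Anosov braid acts on $T_{\lambda}$ with spectral radius greater than one.
\end{Thm}

\begin{proof}
Suppose that $\beta$ is pseudo-Anosov with spectral radius at most one. Its determinant has modulus one, and hence so do all of its eigenvalues. The lines spanned by vectors $w$ with $\langle w, w \rangle \geq 0$ form a $\beta$-invariant closed ball in the projective plane. By Brouwer's Theorem, one such vector $w$ is an eigenvector of $\beta$. The function $h_w$ is then invariant under $\gamma = \pi(\beta)$. It therefore takes only finitely many values, say $r$, on the set $\mathcal{S}$ of Lemma \ref{lem:strip}.

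Choose two vertices of $\mathcal{S}$ at distance greater than $2r$. Among the finitely many geodesics which join them, choose one for which the sum of the heights is smallest. Some height occurs at three vertices of this geodesic. On the segment between the first and the last of the three, the maximal height is attained at an interior vertex. Proposition \ref{prop:peak} replaces this vertex by a lower one, contradicting minimality.
\end{proof}

\begin{Cor}
\label{cor:galois}
Let $\lambda'$ be any primitive $2N$\textsuperscript{th} root of unity. Every pseudo-Anosov braid acts on $T_{\lambda'}$ by a non-cyclotomic operator.
\end{Cor}

\begin{proof}
On $T_{\lambda}$ the braid has two eigenvalues of different moduli, since its determinant has modulus one. The representation $T_{\lambda'}$ is a Galois conjugate of $T_{\lambda}$.
\end{proof}

\begin{Ex}
The braid $\sigma_1\sigma_2^{-1} = \sigma_1^2\delta^{-1}$ has trace $4 + 4\cos(\pi/N)$ on $T_{\lambda}$. This equals $6$ when $N = 3$. As $N \rightarrow \infty$ it tends to $8$, which is the trace on $\operatorname{Sym}^2 \C^2$.
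\end{Ex}

\section{Faithfulness of the Steinberg representations}

\subsection{The Kashaev $R$-matrix}
\label{sec:kashaev}

Let $q^2$ be a root of unity of order $N \geq 3$. Until Section \ref{sec:higherRank}, the integer $N$ may have either parity. Let $\mathcal{O}$ be the localization of $\C[\bq^{\pm 1}]$ at $\bq = q$. Write $[n] = (\bq^n - \bq^{-n})/(\bq - \bq^{-1})$. This is a unit of $\mathcal{O}$ for $0 < n < N$.

Put $a = N-1$. Let $V_{\mathcal{O}}$ be the free $\mathcal{O}$-module with basis $x_0, \dots, x_a$ and operators
\[
H x_i = (a - 2i)x_i,
\qquad
K = \bq^H,
\qquad
E x_i = [i][N-i]x_{i-1},
\qquad
F x_i = x_{i+1},
\]
where $x_{-1} = x_N = 0$. These operators act on tensor powers through the coproduct
\[
\Delta(E) = E \otimes K + 1 \otimes E,
\qquad
\Delta(F) = F \otimes 1 + K^{-1} \otimes F,
\qquad
\Delta(K) = K \otimes K.
\]
Let $\tau$ be the flip. The braiding, normalized to fix $x_0 \otimes x_0$, is
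\begin{equation}
\label{eq:R}
c = \tau \circ \bq^{(H \otimes H - a^2)/2} \sum_{n=0}^{N-1} \bq^{n(n-1)/2} \frac{(\bq - \bq^{-1})^n}{[n]!} E^n \otimes F^n;
\end{equation}
see \cite{Ohtsuki}. It defines an action of $B_3$ on $V_{\mathcal{O}}^{\otimes 3}$ which commutes with $E$, $F$ and $H$. Let $V$ be the specialization of $V_{\mathcal{O}}$ at $\bq = q$.

Let $U_m \subset V_{\mathcal{O}}^{\otimes 3}$ be spanned by the vectors $x_i \otimes x_j \otimes x_k$ with $i + j + k = m$. As in \cite{JK}, we study the highest-weight spaces $W_m = U_m \cap \ker E$. A bar denotes specialization at $\bq = q$, and we set $W_{-1} = 0$. For $w \in W_m$ we have the usual identity
\begin{equation}
\label{eq:EF}
E F^r w = [r][3a - 2m - r + 1] F^{r-1} w.
\end{equation}

\begin{Lem}
\label{lem:hw}
Let $0 \leq m \leq N-1$.
\begin{enumerate}
\item \label{ite:maps} If $m \geq 1$, then $E : U_m \rightarrow U_{m-1}$ is surjective and $F : \overline{U}_{m-1} \rightarrow \overline{U}_m$ is injective.
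\item \label{ite:free} The module $W_m$ is free of rank $m+1$, and $\overline{W}_m = \overline{U}_m \cap \ker E$.
\item \label{ite:eigen} The full twist acts on $W_m$ by $z_m = \bq^{-2m(3a+1-m)}$. On $\overline{W}_m$ it acts by $q^{2m(m+2)}$, and $\sigma_1$ has eigenvalues
\[
\mu_j = (-1)^j q^{j(j+1)}, \qquad 0 \leq j \leq m,
\]
counted with multiplicity.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $i + j + k = m-1$. Then $E(x_i \otimes x_j \otimes x_{k+1})$ is a unit multiple of $x_i \otimes x_j \otimes x_k$ plus terms whose third index is $k+1$. Surjectivity follows by descending induction on $k$. Likewise, $F(x_i \otimes x_j \otimes x_k)$ is the non-zero vector $x_{i+1} \otimes x_j \otimes x_k$ plus terms whose first index is $i$. This gives injectivity. The surjection $E$ splits and $U_m$ has rank $\binom{m+2}{2}$, which proves the second statement.

The third statement can now be checked over $\C(\bq)$, where the modules are semisimple. Write $V_n$ for the simple module of highest weight $n$ and put $c_n = n(n+2)/2$. The twist of $V_n$ is $\bq^{c_n}$. Hence $c$ acts on the summand $V_{2a-2j} \subset V_a \otimes V_a$ by
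\[
(-1)^j \bq^{\frac{1}{2}c_{2a-2j} - c_a - \frac{1}{2}a^2} = (-1)^j \bq^{-j(2a+1-j)},
\]
and $z$ acts on $W_m$ by $\bq^{c_{3a-2m} - 3c_a - 3a^2} = z_m$. By the Clebsch--Gordan rule, $V_{2a-2j} \otimes V_a$ contributes one dimension to $W_m$ for each $0 \leq j \leq m$. It remains to specialize, using $a = N-1$ and $q^{2N} = 1$.
\end{proof}

\subsection{A small subquotient}

For $\mu \in \C^{\times}$, let $\chi_{\mu}$ be the character of $B_3$ which sends $\sigma_1$ and $\sigma_2$ to $\mu$.

\begin{Prop}
\label{prop:subquotient}
The representation $V^{\otimes 3}$ has a subquotient isomorphic to
\begin{enumerate}
\item $\chi_{\mu_{p-1}} \otimes \C^2$, if $N = 2p$;
\item $\chi_{\mu_{p-1}} \otimes T_{\lambda}$ with $\lambda = -q^{2p}$, if $N = 2p+1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Set $r = 2$ in the first case and $r = 3$ in the second. Put $m = p - 2 + r$, and note that $m \leq N-1$. In both cases $3a - 2(p-2) - r + 1 = 2N$. Since $[2N]$ vanishes at $q$, equation \eqref{eq:EF} and Lemma \ref{lem:hw} show that $F^r$ embeds $\overline{W}_{p-2}$ in $\overline{W}_m$ as a subrepresentation. Let $M$ be the quotient. By Lemma \ref{lem:hw}\eqref{ite:eigen}, the eigenvalues of $\sigma_1$ on $M$ are $\mu_{p-1}, \dots, \mu_m$.

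Put $M' = \chi_{\mu_{p-1}}^{-1} \otimes M$ and $Q = q^2$. Then $\mu_j/\mu_{j-1} = -Q^j$, and $z$ acts on $M'$ by
\[
Q^{m(m+2) - 3p(p-1)}.
\]
If $N = 2p$, then $m = p$ and $Q^p = -1$. The eigenvalues of $\sigma_1$ on $M'$ are $1, 1$, and $z$ acts by $Q^{p(5-2p)} = -1$.

If $N = 2p+1$, then $m = p+1$. The eigenvalues of $\sigma_1$ on $M'$ are $1$, $-Q^p = \lambda$ and $Q^{2p+1} = 1$. Using $2p \equiv -1 \pmod N$, we find that $z$ acts by $Q^{-2p^2 + 7p + 3} = Q^{-1} = \lambda^2$. This has odd order $N$, so $\lambda^4 \neq 1$.

In both cases Lemma \ref{lem:recognition} identifies $M'$.
\end{proof}

\subsection{The three-strand braid group}

\begin{Lem}
\label{lem:center}
No non-trivial power of $z$ acts on $V^{\otimes 3}$ by a scalar.
\end{Lem}

\begin{proof}
Let $m = N-2 \geq 1$ and $x = x_0^{\otimes 3}$. The vector $y = F^m x \in U_m$ is fixed by $z$, and $\bar{y} \neq 0$ by Lemma \ref{lem:hw}\eqref{ite:maps}. Equation \eqref{eq:EF} gives $Ey = [m][2N]F^{m-1}x$. Choose $y' \in U_m$ with $Ey' = [m]F^{m-1}x$. Then $y - [2N]y'$ lies in $W_m$, on which $z$ acts by $z_m = \bq^{-4Nm}$. Applying $z - z_m$ gives
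\[
(1 - z_m)\, y = [2N]\,(z - z_m)\, y'.
\]
Both $1 - z_m$ and $[2N]$ have simple zeros at $q$. Divide by $[2N]$ and specialize to obtain $(z-1)\bar{y}' = \kappa\bar{y}$ with $\kappa \neq 0$. Hence $z^k\bar{y} = \bar{y}$ and $z^k\bar{y}' = \bar{y}' + k\kappa\bar{y}$ for all $k \in \Z$.
\end{proof}

\begin{Prop}
\label{prop:noncyc}
Every pseudo-Anosov braid acts on $V^{\otimes 3}$ by a non-cyclotomic operator.
\end{Prop}

\begin{proof}
It suffices to check this on the subquotient of Proposition \ref{prop:subquotient}. For even $N$ the claim is clear. For odd $N$, the number $-q^{2p}$ is a primitive $2N$\textsuperscript{th} root of unity and Corollary \ref{cor:galois} applies.
\end{proof}

\begin{Thm}
\label{thm:braid}
The homomorphism $B_3 \rightarrow \PGL(V^{\otimes 3})$ is injective. If $q^2 = e^{2\pi i/N}$, then every pseudo-Anosov braid acts on $V^{\otimes 3}$ with spectral radius greater than one.
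\end{Thm}

\begin{proof}
By Proposition \ref{prop:noncyc}, the kernel contains no pseudo-Anosov braid. It is therefore central by Lemma \ref{lem:normal}, and trivial by Lemma \ref{lem:center}.

For the second statement we again use Proposition \ref{prop:subquotient}, noting that $|\mu_{p-1}| = 1$. The case of even $N$ is clear. If $N$ is odd, then $\lambda = e^{-\pi i/N}$, so $T_{\lambda}$ is the complex conjugate of the representation in Theorem \ref{thm:radius}.
\end{proof}

\subsection{Higher rank}
\label{sec:higherRank}

From now on we work in the setting of Section \ref{sec:small}. Thus $N$ is odd and $V$ is the Steinberg module of $u_q(\g)$.

\begin{Cor}
\label{cor:higherRank}
The homomorphism $B_3 \rightarrow \PGL(V^{\otimes 3})$ is injective, and pseudo-Anosov braids act by non-cyclotomic operators.
\end{Cor}

\begin{proof}
Fix a simple root $\alpha_i$ and put $q_i = q^{d_i}$, so that $q_i^2$ has order $N$. Let $x \in V$ be a highest-weight vector, of weight $\Lambda = (N-1)\varrho$. Let $V'$ be the span of the vectors $F_i^j x$, $0 \leq j < N$.

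The $R$-matrix of $u_q(\g)$ is the product of a diagonal operator and a sum $\sum_{\nu} \Theta_{\nu}$, where $\Theta_{\nu}$ raises the weight of the first factor by $\nu$ and lowers that of the second by $\nu$. Only the terms with $\nu \in \Z_{\geq 0}\alpha_i$ act non-trivially on $V' \otimes V'$. They form the sum in \eqref{eq:R} at $\bq = q_i$. The diagonal operator multiplies $F_i^j x \otimes F_i^k x$ by $q^{(\Lambda - j\alpha_i, \Lambda - k\alpha_i)}$, which is a fixed multiple of $q_i^{2jk - (N-1)(j+k)}$. This agrees with the diagonal factor in \eqref{eq:R}.

Hence, up to a character, the subrepresentation $(V')^{\otimes 3}$ is the representation of Section \ref{sec:kashaev} at $q_i$. Apply Proposition \ref{prop:noncyc} and Theorem \ref{thm:braid}.
\end{proof}

\subsection{Closed surfaces}

Let $g \geq 3$. A four-holed sphere $S \subset \Sigma_g$ is \emph{essential} if none of its boundary circles bounds a disc in $\Sigma_g$. Write $\iota_S : \Mod(S) \rightarrow \Mod(\Sigma_g)$ for extension by the identity.

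\begin{Prop}
\label{prop:pA}
Let $S$ be essential and let $f \in \Mod(S)$ be pseudo-Anosov. Then $\rho_g(\iota_S(f))$ is non-cyclotomic.
\end{Prop}

\begin{proof}
Consider a component of $\Sigma_g \setminus S$, of genus $h$ and with $b$ boundary circles. Choose in it $h$ disjoint curves which cut it into a connected planar surface, together with parallel copies of $b-1$ of its boundary circles. Do this for every component and cut $\Sigma_g$ along all the chosen curves. The result is a sphere $\Sigma' \supset S$ with $2g$ holes. The four boundary circles of $S$ enclose $n_1, \dots, n_4 \geq 1$ holes. Since $\sum_i n_i = 2g \geq 6$, we may assume that $n_4 \geq 2$.

The module $V$ is simple, projective and injective, so it spans a block of $\cat$. Therefore $V^{\vee} \otimes V$ is a direct summand of $L$, and the map \eqref{eq:gluing} is surjective when every $X_i$ equals $V$. Since $V^{\vee} \simeq V$, the restriction of $\rho_g$ to $\Mod(S)$ has the quotient
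\[
\Hom_{\cat}(V^{\otimes n_1} \otimes V^{\otimes n_2} \otimes V^{\otimes n_3} \otimes V^{\otimes n_4}, \unit).
\]
By Lemma \ref{lem:square}, $V$ is a summand of each $V^{\otimes n_i}$ and $V \otimes V$ is a summand of $V^{\otimes n_4}$. By naturality, this quotient has a $\Mod(S)$-invariant summand
\[
\Hom_{\cat}(V \otimes V \otimes V \otimes V^{\otimes 2}, \unit) \simeq \Hom_{\cat}(V^{\otimes 3}, V \otimes V).
\]

Write $f$ as a product of boundary twists and a word in the two twists described in Section \ref{sec:modular}. As $\theta_V$ is a scalar, $f$ acts on this summand, up to a scalar, by
\[
\phi \mapsto \theta_{V \otimes V}^k \circ \phi \circ \beta
\]
for some $k \in \Z$ and some pseudo-Anosov pure braid $\beta$.

Let $\xi$ be an eigenvalue of $\beta$ on $V^{\otimes 3}$. Its generalized eigenspace $P_{\xi}$ is a non-zero direct summand of the projective module $V^{\otimes 3}$. By Lemma \ref{lem:square}, the $f$-invariant subspace $\Hom_{\cat}(P_{\xi}, V \otimes V)$ is non-zero. Precomposition and postcomposition commute, so the eigenvalues of the displayed operator on this subspace are products of $\xi$ with roots of unity. The proposition now follows from Corollary \ref{cor:higherRank}.
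\end{proof}

\begin{Thm}
\label{thm:surface}
For every essential four-holed sphere $S \subset \Sigma_g$, the representation $\rho_g$ is injective on $\iota_S(\Mod(S))$.
\end{Thm}

\begin{proof}
Let $\mathcal{K} = \ker\rho_g$. The image of $\iota_S^{-1}(\mathcal{K})$ in $\Gamma(2)$ is a normal subgroup. By Proposition \ref{prop:pA} it contains no hyperbolic element, so it is trivial by Lemma \ref{lem:normal}. Thus, for every essential $S$,
\begin{equation}
\label{eq:boundary}
\iota_S^{-1}(\mathcal{K}) \text{ consists of products of boundary twists.}
\end{equation}

Suppose that $f \in \mathcal{K} \cap \iota_S(\Mod(S))$ is non-trivial. By \eqref{eq:boundary}, we can write $f = \prod_i t_{c_i}^{k_i}$, where the $c_i$ are pairwise non-isotopic components of $\partial S$, the $t_{c_i}$ are their Dehn twists and $k_1 \neq 0$. Extend the isotopy classes of the components of $\partial S$ to a pants decomposition of $\Sigma_g$. If two components of $\partial S$ are isotopic to $c_1$, choose the pants curve inside $S$ so that it separates them. Then $c_1$ borders two distinct pairs of pants. Their union along $c_1$ is an essential four-holed sphere $S'$, which we take to be disjoint from the other $c_i$.

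Let $d \neq c_1$ be a non-peripheral essential curve of $S'$. Since $\mathcal{K}$ is normal, it contains the commutator $[f, t_d] = [t_{c_1}^{k_1}, t_d]$. Viewed in $\Mod(S')$, the latter maps to a commutator of two parabolic elements of $\Gamma(2)$ with distinct fixed points. Such a commutator is non-trivial. This contradicts \eqref{eq:boundary} for $S'$.
\end{proof}

\begin{Cor}
\label{cor:kernel}
Let $f \in \ker\rho_g$ and let $c$ be an essential simple closed curve. If $c$ and $f(c)$ can be isotoped into a common essential four-holed sphere, then $f(c)$ is isotopic to $c$. In particular, no element of $\ker\rho_g$ has a pseudo-Anosov component on a four-holed sphere.
\end{Cor}

\begin{proof}
The element $t_{f(c)}t_c^{-1} = [f, t_c]$ lies in $\ker\rho_g$ and is supported on that sphere. It is trivial by Theorem \ref{thm:surface}. For the last statement, apply the first to a power of $f$ which preserves the component.
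\end{proof}

\end{document}
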